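\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\ER}{ER}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\vp}{{\bm{p}}}
\newcommand{\vx}{{\bm{x}}}
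\newcommand{\vz}{{\bm{z}}}
\newcommand{\vk}{{\bm{k}}}

\title{Sharp bounds for the partition rank of multilinear matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that over every field with at least $2^{d+2}$ elements, the partition rank of a matrix of $d$-linear forms is at most $2^d$ times its average rank. The constant $2^d$ cannot be lowered over any field, even if average rank is replaced by commutative rank. This removes the error terms from a theorem of Moshkovitz and Zhu and settles a tightness question that they left open. Over the finitely many remaining fields, we improve their bound in terms of commutative rank from $O(d2^d)$ to $O(2^d\log d)$. For $d=1$ no field is excluded, and it follows that the slice rank of a trilinear form over any finite field is at most three times its analytic rank.
\end{abstract}
\maketitle

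\section{Introduction}
Let $\F$ be a field, let $d\ge 0$, and let $x_1,\dots,x_d$ be disjoint tuples of variables $x_i=(x_{i,1},\dots,x_{i,n})$, with $n$ arbitrary. For $S\subseteq[d]=\{1,\dots,d\}$, write $\calm_S$ for the space of forms over $\F$ that involve only the tuples $(x_i)_{i\in S}$ and are linear in each of them. Put $\calm_d=\calm_{[d]}$. An \emph{$\calm_d$-matrix} is a matrix $M$ with entries in $\calm_d$. We compare four of its ranks:
\begin{itemize}
\item the \emph{expected rank} $\ER(M)$, which for finite $\F$ is the average of $\rank M(\vp)$ over $\vp\in(\F^n)^d$, and for infinite $\F$ is the rank at a generic point;
\item the \emph{max-rank} $\MR(M)$, the largest value of $\rank M(\vp)$ for $\vp\in(\F^n)^d$;
\item the \emph{commutative rank} $\CR(M)$, the rank of $M$ over $\F(x_1,\dots,x_d)$;
\item the \emph{partition rank} $\PR(M)$, the least number of terms in an expression of $M$ as a sum of outer products $u\otimes w$, where $u$ has entries in $\calm_S$ and $w$ has entries in $\calm_{[d]\setminus S}$ for a set $S\subseteq[d]$ that may depend on the term.
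\end{itemize}
These satisfy
\[\ER(M)\le\MR(M)\le\CR(M)\le\PR(M),\]
and the first three agree when $\F$ is infinite. Moshkovitz and Zhu proved that the chain can be reversed up to constants.

\begin{thm}[Moshkovitz--Zhu {\cite[Thm.~1.1 and Cor.~5.3]{MZ26}}]\label{thm:mz}
Every $\calm_d$-matrix $M$ satisfies
\[\PR(M)\le\bigl(2^d+O_d(|\F|^{-1})\bigr)\CR(M)\quad\text{and}\quad\CR(M)\le\bigl(1-|\F|^{-1}\bigr)^{-d}\ER(M),\]
where $|\F|^{-1}=0$ for infinite $\F$.
\end{thm}

They showed that the second constant is optimal, and left open whether $2^d$ is optimal for $d\ge2$. Their proof of the first inequality gives an error term of order $d4^d/|\F|$ when $|\F|$ is much larger than $d2^d$, and a constant of order $d2^d$ over any fixed finite field.

Our main result is that, apart from finitely many fields, one can go from one end of the chain to the other with no error term at all.

\begin{thm}\label{thm:main}
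Suppose that $d\le1$ or $|\F|\ge2^{d+2}$. Then every $\calm_d$-matrix $M$ satisfies
\[\PR(M)\le2^d\ER(M).\]
In particular, $\PR(M)\le2^d\MR(M)\le2^d\CR(M)$.
\end{thm}

\begin{thm}\label{thm:tight}
For every field $\F$, every $d$, and every $\varepsilon>0$, there is an $\calm_d$-matrix $M$ such that $\PR(M)>(2^d-\varepsilon)\CR(M)$.
\end{thm}

Thus, for the fields in Theorem~\ref{thm:main}, each of the ratios $\PR/\ER$, $\PR/\MR$ and $\PR/\CR$ has supremum exactly $2^d$. We have not been able to extend Theorem~\ref{thm:main} to the case $d\ge2$, $|\F|<2^{d+2}$. There we prove the following bound, which is within a factor $O(\log d)$ of optimal.

\begin{thm}\label{thm:small}
Every $\calm_d$-matrix $M$ over $\F_q$ satisfies
\[\PR(M)\le2^d\Bigl(1+\frac{d}{q-1}\Bigr)\CR(M)\]
and, if $d\ge1$, also $\PR(M)\le2^{d+1}\lceil\log_q(d+1)\rceil\CR(M)$.
\end{thm}

\subsection{Linear matrices}
The values of an $\calm_1$-matrix $M$ form a linear space of scalar matrices. Here $\PR(M)\le r$ means that, in suitable bases, all of these matrices are supported on the union of $r_1$ fixed rows and $r_2$ fixed columns with $r_1+r_2\le r$. Such a space is called an \emph{$r$-compression space}. By work of Fortin and Reutenauer \cite{FR04}, $\PR(M)$ is also the noncommutative rank of $M$.

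A theorem of Flanders \cite{Fla62} gives $\PR(M)\le2\MR(M)$ provided that $|\F|>\MR(M)$, and Derksen and Makam \cite{DM18} showed that the factor $2$ is optimal. Without a hypothesis on the field, an argument of Haramaty and Shpilka \cite{HS10} (see also \cite{Lam25}) gives the factor $4$. Over $\F_q$, Moshkovitz and Zhu proved $\PR(M)\le2\CR(M)$, which gives the factor $2q/(q-1)$. The case $d=1$ of Theorem~\ref{thm:main} shows that small fields cost nothing.

\begin{cor}\label{cor:flanders}
Over any field, a linear space of matrices of rank at most $r$ is a $2r$-compression space.
\end{cor}

\subsection{Applications to tensors}
Let $\SR(T)$ and $\AR(T)$ be the slice rank and analytic rank of a trilinear form $T$ over $\F_q$; the definitions are recalled in Section~\ref{sec:tensors}. The bound $\SR(T)=O(\AR(T))$ is due to Adiprasito, Kazhdan and Ziegler \cite{AKZ21} and to Cohen and Moshkovitz \cite{CM22}, and Lampert \cite{Lam25} gave an elementary proof. The constant $3+2/(q-1)$ was obtained in \cite[Cor.~1.5]{MZ26}. We remove the dependence on $q$.

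\begin{cor}\label{cor:arsr}
Every trilinear form $T$ over a finite field satisfies $\SR(T)\le3\AR(T)$.
\end{cor}

This inequality is stated in \cite{AKZ21}, but Moshkovitz and Zhu \cite[Sec.~1.2]{MZ26} believe that the argument given there does not yield a constant of exactly $3$.

For tensors of arbitrary order, Chen and Ye \cite{CY26} have recently proved the conjecture that partition rank is bounded linearly in analytic rank. Their proof builds on the methods of \cite{MZ26} and does not aim at optimal constants. We do not use it here.

\subsection{Proof overview}
Let $r=\CR(M)$. If $A$ is a nonsingular $r\times r$ submatrix of $M$, and $U$ and $V$ consist of the corresponding columns and rows, then $M=UA^{-1}V$. Expanding this identity about a point where $A$ is invertible writes $M$ as a sum of $2^dr$ outer products, $r$ for each subset of $[d]$. Expansions of this kind appear in work of Efremenko, Garg, Oliveira and Wigderson \cite{EGOW18} and in \cite{MZ22}. Over a finite field such a point need not exist. Moshkovitz and Zhu therefore use a smaller submatrix, and iterate on a remainder that they call the differential Schur complement.

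We keep their first step but do not iterate. Instead we lift the point to one with coordinates in $\F[[t]]$, where the full rank $r$ is attained. Now $A^{-1}$ has poles at $t=0$, and the key lemma says that these cost only $2^dv$ additional outer products, where $v$ is the order of vanishing of $\det A$. At a random point, $v$ averages at most $dr/(q-1)$. This gives Theorem~\ref{thm:small}.

To prove Theorem~\ref{thm:main} we must recover this loss. We show that $v$ can be large on average only if, along random $\F$-rational lines, the row and column spaces of $M$ move less than their degrees would allow. The deficit is roughly $q$ times the average of $v$. By the case $d=1$, which has a short separate proof, this deficit makes the terms of the expansion that are linear on one side cheaper than $r$. When $q\ge2^{d+2}$, the saving exceeds the loss.

Theorem~\ref{thm:tight} is proved by taking Kronecker powers of the example of Derksen and Makam, and evaluating them at matrices.

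\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:d1} treats $d=1$ and proves both corollaries. Section~\ref{sec:schur} bounds the partition rank in terms of a power series point, and Section~\ref{sec:random} estimates the resulting valuations on average. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} discusses the remaining fields.

\section{Preliminaries}\label{sec:prelim}
\subsection{Matrices}
Partition rank is subadditive, and it is unchanged by transposition and by multiplication by invertible scalar matrices. If $W$ is an $\calm_S$-matrix with $s$ columns and $V$ is an $\calm_{[d]\setminus S}$-matrix with $s$ rows, then
\begin{equation}\label{eq:product}
\PR(WV)\le\min\{\PR(W),\PR(V)\}\le s.
\end{equation}
Here $\PR(W)$ and $\PR(V)$ refer to the tuples indexed by $S$ and by $[d]\setminus S$, respectively. To see this, multiply a decomposition of either factor by the other factor.

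For matrices $P,Q$ of the same size over a field, set
\[\sigma(P,Q)=\rank\begin{pmatrix}P&Q\end{pmatrix}+\rank\begin{pmatrix}P\\Q\end{pmatrix}.\]
Let $M$ be an $\calm_d$-matrix over a finite field. For $\vp=(p_1,\dots,p_d)\in(\F^n)^d$ and $i\in[d]$, define
\begin{equation}\label{eq:sigmai}
\sigma_i(\vp)=\E_{y\in\F^n}\,\sigma\bigl(M(\vp),\,M(p_1,\dots,p_{i-1},y,p_{i+1},\dots,p_d)\bigr).
\end{equation}
Expectations over finite sets are always uniform.

\subsection{Valuations}
Let $\calo$ be a discrete valuation ring with uniformizer $t$, valuation $\val$, and residue field $\kappa$. A bar denotes reduction modulo $t$. The \emph{Gauss valuation} of a polynomial in $\calo[\lambda]$ is the least valuation of its coefficients. It extends to a discrete valuation on rational functions. We denote its valuation ring by $\calo(\lambda)$; this has uniformizer $t$ and residue field $\kappa(\lambda)$. The same applies to several variables $\lambda$.

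For a matrix $N$ over $\calo$, let $\nu_r(N)$ be the least valuation of an $r\times r$ minor. If $N$ has rank $r$, its Smith normal form has nonzero diagonal entries $t^{e_1},\dots,t^{e_r}$. Then $\nu_r(N)=\sum_je_j$, and $\rank\overline N$ is the number of $j$ with $e_j=0$. Hence
\begin{equation}\label{eq:drop}
r-\rank\overline N\le\nu_r(N).
\end{equation}

Throughout, $O=\F[[t]]$ and $K=\F((t))$. For finite $\F$, a \emph{uniform} element of $O$ is one whose coefficients are independent and uniform in $\F$.

\subsection{Truncated expansions}
For a commutative $\F$-algebra $R$, let
\[\calj(R)=R[x_1,\dots,x_d]\Big/\sum_{i\in[d]}\langle x_{i,1},\dots,x_{i,n}\rangle^2=\bigoplus_{S\subseteq[d]}R\otimes_\F\calm_S.\]
We write $f_S$ for the component of $f\in\calj(R)$ indexed by $S$, and use the same notation for matrices. Products are given by $(fg)_S=\sum_{T\subseteq S}f_Tg_{S\setminus T}$. Elements with $f_\emptyset=0$ are nilpotent, so a square matrix $A$ over $\calj(R)$ is invertible whenever $A_\emptyset$ is.

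For $\vp\in(R^n)^d$, \emph{expansion at $\vp$} is the ring homomorphism $f\mapsto f(\vp+\vx)$ from polynomials to $\calj(R)$. If $R$ is a field, it extends to rational functions defined at $\vp$. When $f$ is multilinear in $x_1,\dots,x_d$, the $S$-component of its expansion is obtained from $f$ by setting $x_i=p_i$ for all $i\notin S$. In particular, the $[d]$-component is $f$ itself.

\section{The Degree-1 Case}\label{sec:d1}
\subsection{Partition rank and expected rank}
We use a classical lower bound for the rank of a sum; see Marsaglia \cite{Mar64} and Marsaglia and Styan \cite{MS74}.

\begin{lem}\label{lem:sum}
$\sigma(P,Q)\le\rank P+\rank Q+\rank(P+Q)$.
\end{lem}
\begin{proof}
Apply the Frobenius inequality $\rank XY+\rank YZ\le\rank Y+\rank XYZ$ with $X=\begin{pmatrix}I&I\end{pmatrix}$, $Y=\diag(P,Q)$ and $Z=\left(\begin{smallmatrix}I\\I\end{smallmatrix}\right)$.
\end{proof}

The arguments of \cite{HS10,MZ26} choose a point $p$ and delete both the rows and the columns occupied by $M(p)$. We delete only one of the two, and Lemma~\ref{lem:sum} tells us which.

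\begin{prop}\label{prop:d1}
Every $\calm_1$-matrix $M$ over a finite field satisfies $\PR(M)\le2\ER(M)$.
\end{prop}
\begin{proof}
We induct on the total number of rows and columns, and may assume $M\ne0$. Put $\mu=\ER(M)$. If $p,p'\in\F^n$ are independent and uniform, then $p+p'$ is uniform, so Lemma~\ref{lem:sum} gives $\E\,\sigma(M(p),M(p'))\le3\mu$. After transposing $M$ if necessary, we have
\[\E\rank\begin{pmatrix}M(p)&M(p')\end{pmatrix}\le\tfrac32\mu.\]

For each $p$, change basis so that the column space of $M(p)$ is spanned by the first $\rank M(p)$ coordinate vectors, and let $M^p$ be obtained from $M$ by deleting the corresponding rows. Then
\[\PR(M)\le\rank M(p)+\PR(M^p)\]
and
\[\rank M^p(p')=\rank\begin{pmatrix}M(p)&M(p')\end{pmatrix}-\rank M(p).\]
Thus $\varphi(p)=\rank M(p)+2\ER(M^p)$ has mean at most $\mu+2(\frac32\mu-\mu)=2\mu$. We have $\varphi(p)=2\mu$ whenever $M(p)=0$, so there is a point $p$ with $M(p)\ne0$ and $\varphi(p)\le2\mu$. The matrix $M^p$ has fewer rows than $M$, and induction gives $\PR(M)\le\varphi(p)\le2\mu$.
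\end{proof}

Together with Flanders' theorem for infinite fields, this proves Corollary~\ref{cor:flanders}.

\subsection{Trilinear forms}\label{sec:tensors}
Let $T(x,y,z)$ be a trilinear form on $(\F_q^n)^3$, and let $Z$ be the set of pairs $(x,y)$ with $T(x,y,\cdot)=0$. The \emph{analytic rank} is $\AR(T)=-\log_q(|Z|/q^{2n})$. The \emph{slice rank} $\SR(T)$ is the least number of terms in an expression of $T$ as a sum of products of a linear form in one of $x,y,z$ and a bilinear form in the other two. The following deduction is that of \cite[Sec.~6.2]{MZ26}, with Proposition~\ref{prop:d1} as the new input.

\begin{proof}[Proof of Corollary~\ref{cor:arsr}]
Let $M(x)$ be the matrix of the bilinear form $T(x,\cdot,\cdot)$. For $y\in\F_q^n$, let $U_y$ be the subspace $\{x:(x,y)\in Z\}$, whose codimension is $\rank T(\cdot,y,\cdot)$. Restricting $x$ to $U_y$ lowers the slice rank by at most $\codim U_y$, so Proposition~\ref{prop:d1} gives
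\[\SR(T)\le\rank T(\cdot,y,\cdot)+2\,\E_{x\in U_y}\rank M(x).\]
Now choose $(x,y)\in Z$ uniformly. Given $y$, the vector $x$ is uniform on $U_y$. Each value of $x$ occurs with probability $q^{n-\rank M(x)}/|Z|$, so $\E\,q^{\rank M(x)}=q^{\AR(T)}$. By Jensen's inequality, $\E\rank M(x)\le\AR(T)$. Symmetrically, $\E\rank T(\cdot,y,\cdot)\le\AR(T)$. Averaging the displayed bound completes the proof.
\end{proof}

\section{Schur Complementation over Power Series}\label{sec:schur}
\subsection{The cost of a pole}
In the next lemma, the inverse of $A$ can have poles of order much larger than $v$, because its higher components involve repeated factors of $A_\emptyset^{-1}$. However, the new poles in each component are few once those in the lower components have been accounted for.

\begin{lem}\label{lem:poles}
Let $U,A,V$ be matrices over $\calj(O)$ of sizes $a\times s$, $s\times s$ and $s\times b$, with $v=\val\det A_\emptyset$ finite. Suppose that $\Phi=UA^{-1}V$, computed over $\calj(K)$, has entries in $\calj(O)$. Then the $\calm_d$-matrix $\overline\Phi_{[d]}$ has partition rank at most $2^d(s+v)$.
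\end{lem}
\begin{proof}
Put $W=UA^{-1}$ and $E_S=\F^a\otimes\calm_S$. In order of increasing $|S|$, we construct sets $G_S\subseteq E_S$ of size at most $s+v$. Let $N_S\subseteq E_S$ be the $\F$-span of the vectors $fg$ with $T\subseteq S$, $g\in G_T$ and $f\in\calm_{S\setminus T}$. Define $N_S^-$ in the same way, allowing only $T\subsetneq S$. We will ensure that
\begin{equation}\label{eq:invariant}
\text{every column of $W_S$ lies in the $O$-module }N_S((t))+tE_S[[t]].
\end{equation}

Suppose that this has been done for the proper subsets of $S$. The $S$-component of $WA=U$ reads
\[W_SA_\emptyset=U_S-\sum_{T\subsetneq S}W_TA_{S\setminus T}.\]
Since $U$ and $A$ have no poles, the columns of the right-hand side lie in $N_S^-((t))+E_S[[t]]$. Write $A_\emptyset=P\diag(t^{e_1},\dots,t^{e_s})Q$ with $P,Q$ invertible over $O$, so that $\sum_je_j=v$. Then the $j$th column of $W_SP$ lies in $N_S^-((t))+t^{-e_j}E_S[[t]]$. It is therefore congruent modulo $N_S^-((t))$ to a series $\sum_{k\ge-e_j}g_{j,k}t^k$ with $g_{j,k}\in E_S$. Set
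\[G_S=\{g_{j,k}:j\in[s],\ -e_j\le k\le0\}.\]
This set has at most $\sum_j(e_j+1)=s+v$ elements. The columns of $W_SP$ now lie in $N_S((t))+tE_S[[t]]$, and so do those of $W_S$. This proves \eqref{eq:invariant}.

As $V$ has no poles, the columns of $\Phi_{[d]}=\sum_SW_SV_{[d]\setminus S}$ lie in $N_{[d]}((t))+tE_{[d]}[[t]]$. Taking coefficients of $t^0$ shows that the columns of $\overline\Phi_{[d]}$ lie in $N_{[d]}$. Hence
\[\overline\Phi_{[d]}=\sum_{T\subseteq[d]}\sum_{g\in G_T}g\otimes w_{T,g}\]
for some vectors $w_{T,g}$ with entries in $\calm_{[d]\setminus T}$.
\end{proof}

\subsection{Decomposing at a power series point}
We now apply Lemma~\ref{lem:poles} to a Schur complement. For $d\ge2$, let $\gamma_d=1$ if $d=2$ and $\gamma_d=2$ if $d\ge3$.

\begin{prop}\label{prop:point}
Let $d\ge1$, let $M$ be an $\calm_d$-matrix with $\CR(M)=r$, and let $\vp\in(O^n)^d$ be such that $v=\nu_r(M(\vp))$ is finite. Then
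\begin{equation}\label{eq:crude}
\PR(M)\le2^d(r+v).
\end{equation}
If $\F$ is finite and $d\ge2$, then also
\begin{equation}\label{eq:refined}
\PR(M)\le2^d(r+v)-\gamma_d\sum_{i\in[d]}\bigl(3\rank M(\overline\vp)-\sigma_i(\overline\vp)\bigr).
\end{equation}
\end{prop}
\begin{proof}
Put $r_0=\rank M(\overline\vp)$. Choose $P,Q$ invertible over $O$ so that $M'=PMQ$ satisfies
\[M'(\vp)=\diag(I_{r_0},\Delta,0),\]
where $\Delta$ is a diagonal matrix of size $r-r_0$ with $\overline\Delta=0$ and $\val\det\Delta=v$. This divides the rows and the columns into three blocks each. We write $M'_{\bullet k}$ and $M'_{k\bullet}$ for the $k$th block column and block row.

The Schur complement $\Sigma=M'-M'_{\bullet1}(M'_{11})^{-1}M'_{1\bullet}$ is a matrix of rational functions over $K$ defined at $\vp$, and has rank $r-r_0$. Its block $\Sigma_{22}$ has size $r-r_0$ and takes the value $\Delta$ at $\vp$. Consequently $\Sigma=\Sigma_{\bullet2}\Sigma_{22}^{-1}\Sigma_{2\bullet}$. Let $\Phi$ be the expansion of $\Sigma$ at $\vp$. The expansion of $M'_{11}$ has $\emptyset$-component $I_{r_0}$, so it is invertible over $\calj(O)$, and hence $\Phi$ has entries in $\calj(O)$. Since $\Phi=\Phi_{\bullet2}\Phi_{22}^{-1}\Phi_{2\bullet}$ and $(\Phi_{22})_\emptyset=\Delta$, Lemma~\ref{lem:poles} gives
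\begin{equation}\label{eq:remainder}
\PR(\overline\Phi_{[d]})\le2^d(r-r_0+v).
\end{equation}

Now reduce modulo $t$. The reduction $\overline PM\overline Q$ of $M'$ differs from $M$ by a change of bases over $\F$, which affects neither $\PR$ nor $\sigma_i$. Write its expansion at $\overline\vp$ as
\[\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad A_\emptyset=I_{r_0},\quad B_\emptyset=0,\quad C_\emptyset=0.\]
Then $\overline\Phi=\diag(0,D-CA^{-1}B)$; thus $\overline\Phi_{[d]}$ is the differential Schur complement of \cite[Def.~4.3]{MZ26}. Put $W=CA^{-1}$. We have $W_\emptyset=0$ and $W_{\{i\}}=C_{\{i\}}$. The matrix $\overline PM\overline Q$ is the $[d]$-component of its expansion. Removing its first $r_0$ rows and columns, and writing $D=(D-CA^{-1}B)+WB$, we obtain
\begin{equation}\label{eq:terms}
\PR(M)\le2r_0+\PR(\overline\Phi_{[d]})+\sum_{\emptyset\ne S\subsetneq[d]}\PR\bigl(W_SB_{[d]\setminus S}\bigr).
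\end{equation}
By \eqref{eq:product}, each of the $2^d-2$ terms in the sum is at most $r_0$. Together with \eqref{eq:remainder}, this proves \eqref{eq:crude}.

Suppose now that $\F$ is finite and $d\ge2$. The matrices $B_{\{i\}}$ and $C_{\{i\}}$ are linear in $x_i$; let $b_i$ and $c_i$ be their expected ranks. By \eqref{eq:product} and Proposition~\ref{prop:d1}, the term $S=\{i\}$ in \eqref{eq:terms} is at most $2c_i$, and the term $S=[d]\setminus\{i\}$ is at most $2b_i$. If $d\ge3$, these are $2d$ distinct terms. If $d=2$, the term $S=\{1\}$ is at most $\min\{2c_1,2b_2\}\le c_1+b_2$, and the term $S=\{2\}$ is at most $c_2+b_1$. In either case,
\[\PR(M)\le2^d(r+v)-\gamma_d\sum_{i\in[d]}(r_0-b_i-c_i).\]

Finally, in our bases the two matrices appearing in the definition \eqref{eq:sigmai} of $\sigma_i(\overline\vp)$ are
\[\begin{pmatrix}I_{r_0}&0\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A_{\{i\}}(y)&B_{\{i\}}(y)\\C_{\{i\}}(y)&D_{\{i\}}(y)\end{pmatrix}.\]
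Placed side by side they have rank at least $r_0+\rank C_{\{i\}}(y)$, and stacked they have rank at least $r_0+\rank B_{\{i\}}(y)$. So $\sigma_i(\overline\vp)\ge2r_0+b_i+c_i$, which gives \eqref{eq:refined}.
\end{proof}

\begin{examp}
Over $\F_2$, the matrix $M=\diag(x_{1,1},x_{1,2},x_{1,1}+x_{1,2})$ is singular at every point of $\F_2^2$. At the power series point $(1,t)$ it becomes $\diag(1,t,1+t)$, so $r=3$, $r_0=2$ and $v=1$.
\end{examp}

\section{Valuations at Random Points}\label{sec:random}
\subsection{Polynomials}
Let $\calo$ be a discrete valuation ring with residue field $\kappa$, and let $\omega>1$. Call a random element $\ell\in\calo$ \emph{$\omega$-spread} if $\Pr[\ell\equiv c\pmod{t^j}]\le\omega^{-j}$ for all $c\in\calo$ and $j\ge1$. A uniform element of $\F_q[[t]]$ is $q$-spread.

\begin{lem}\label{lem:onevar}
Let $f_1,\dots,f_m\in\calo[\lambda]$ be not all zero, and let $g$ be the least of their Gauss valuations. Let $h\in\kappa[\lambda]$ be the greatest common divisor of the reductions of the $t^{-g}f_k$. If $\ell$ is $\omega$-spread, then
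\[\E\min_k\val f_k(\ell)\le g+\frac{\deg h}{\omega-1}.\]
\end{lem}
\begin{proof}
We may assume $g=0$. Extend $\val$ to an algebraic closure of the fraction field of $\calo$, and let $\alpha$ be an element of this closure with $\val\alpha\ge0$. For an integer $j\ge0$, all $c\in\calo$ with $\val(c-\alpha)>j$ are congruent modulo $t^{j+1}$. Hence
\begin{equation}\label{eq:root}
\E\val(\ell-\alpha)\le\sum_{j\ge0}\Pr[\val(\ell-\alpha)>j]\le\frac1{\omega-1}.
\end{equation}

For $c\in\kappa$, let $m_c$ be the order of vanishing of $h$ at $c$, and choose $k$ such that $\overline{f_k}$ is nonzero and vanishes to order exactly $m_c$ at $c$. Factor $f_k$ as a unit times a product of factors $\lambda-\alpha$ with $\val\alpha\ge0$ and factors $1-\beta\lambda$ with $\val\beta>0$. The multiset $R_c$ of those $\alpha$ that reduce to $c$ has size $m_c$. If $\overline\ell=c$, then $\val f_k(\ell)=\sum_{\alpha\in R_c}\val(\ell-\alpha)$. So for every value of $\ell$,
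\[\min_k\val f_k(\ell)\le\sum_{c\in\kappa}\sum_{\alpha\in R_c}\val(\ell-\alpha).\]
The sum has at most $\deg h$ terms, and \eqref{eq:root} applies to each of them.
\end{proof}

The next estimate takes over the role that the multiplicity Schwartz--Zippel lemma of \cite{DKSS13} plays in \cite{MZ26}, and it is proved by the usual induction.

\begin{cor}\label{cor:sz}
If $f\in\F_q[y_1,\dots,y_m]$ is nonzero and $y$ is uniform in $\F_q[[t]]^m$, then $\E\val f(y)\le\deg f/(q-1)$.
\end{cor}
\begin{proof}
The case $m=0$ is trivial. Otherwise, let $f$ have degree $e$ in $y_m$, with leading coefficient $f_0(y_1,\dots,y_{m-1})$. By induction, $\E\val f_0(y)\le(\deg f-e)/(q-1)$; in particular, $f_0(y)\ne0$ almost surely. Given $y_1,\dots,y_{m-1}$, Lemma~\ref{lem:onevar} bounds the mean of $\val f(y)$ by $\val f_0(y)+e/(q-1)$.
\end{proof}

\subsection{Pencils}
For the minors of a pencil, the degree of $h$ in Lemma~\ref{lem:onevar} is controlled by $\sigma$. The proof uses minimal polynomial bases, as in Forney \cite{For75}.

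\begin{lem}\label{lem:pencil}
Let $P,Y$ be $a\times b$ matrices over $\calo$ such that $P+\lambda Y$ has rank $r$ over $\calo(\lambda)$. If $\ell$ is $\omega$-spread, then
\[\E\,\nu_r(P+\ell Y)\le\nu_r(P+\lambda Y)+\frac{3r-\sigma(\overline P,\overline Y)}{\omega-1}.\]
\end{lem}
\begin{proof}
Put $g=\nu_r(P+\lambda Y)$. For $r$-element sets $I$ and $J$ of rows and columns, let $f_{IJ}\in\kappa[\lambda]$ be the reduction of $t^{-g}$ times the corresponding minor of $P+\lambda Y$. These polynomials have degree at most $r$. By Lemma~\ref{lem:onevar}, it is enough to show that their greatest common divisor has degree at most $3r-\sigma(\overline P,\overline Y)$.

Smith normal form over $\calo(\lambda)$ gives $P+\lambda Y=X\Delta Z$, where $\Delta$ is $r\times r$ with $\val\det\Delta=g$, and where $\overline X$ and $\overline Z$ have rank $r$ over $\kappa(\lambda)$. So $f_{IJ}$ equals $\det\overline X_I\det\overline Z_J$ up to a factor in $\kappa(\lambda)^\times$ independent of $I$ and $J$. Here the subscripts select rows of $X$ and columns of $Z$.

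Let $L\subseteq\kappa(\lambda)^a$ be the column space of $\overline X$. It contains the columns of $\overline P+\lambda\overline Y$. Choose a basis of the free $\kappa[\lambda]$-module $L\cap\kappa[\lambda]^a$ for which the sum $e$ of the degrees of the basis vectors is least, and let $X'$ have these vectors as columns. This module is a direct summand of $\kappa[\lambda]^a$, so the minors $\det X'_I$ have no common factor. The leading coefficient vectors of the columns are linearly independent, since a dependence would allow us to lower the degree of a column. Thus $\max_I\deg\det X'_I=e$.

The coefficient vectors of the columns of $X'$ span a subspace of $\kappa^a$ of dimension at most $r+e$. Its $\kappa(\lambda)$-span contains $L$, so the subspace itself contains the columns of $\overline P$ and $\overline Y$. Therefore $\rank\begin{pmatrix}\overline P&\overline Y\end{pmatrix}\le r+e$. Treating the row space of $\overline Z$ in the same way gives a matrix $Z'$ and an integer $e'$, and we conclude that
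\[\sigma(\overline P,\overline Y)\le2r+e+e'.\]

We now have $f_{IJ}=h\det X'_I\det Z'_J$ for some $h\in\kappa(\lambda)^\times$ independent of $I$ and $J$. The products $\det X'_I\det Z'_J$ have no common factor, so $h$ is a polynomial and is a greatest common divisor of the $f_{IJ}$. Comparing degrees gives $\deg h+e+e'\le r$, and hence $\deg h\le3r-\sigma(\overline P,\overline Y)$.
\end{proof}

\subsection{Multilinear matrices}
Let $M$ be an $\calm_d$-matrix over $\F=\F_q$, and put
\begin{equation}\label{eq:notation}
r=\CR(M),\qquad\tau=\E_{\vp\in(O^n)^d}\,\nu_r(M(\vp)),\qquad s_i=\E_{\vp\in(\F^n)^d}\,\sigma_i(\vp),
\end{equation}
where both points are uniform. Lemma~\ref{lem:sum} gives $s_i\le3\ER(M)\le3r$.

\begin{prop}\label{prop:tau}
We have
\[\tau\le\frac{dr}{q-1}\qquad\text{and}\qquad(q-2)\tau\le\sum_{i\in[d]}(3r-s_i).\]
\end{prop}
\begin{proof}
The first bound is Corollary~\ref{cor:sz} applied to a nonzero $r\times r$ minor of $M$, which has degree $dr$. For the second we may assume $q\ge3$. We pass from a random point to the generic point through random affine subspaces of increasing dimension.

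Choose independent uniform vectors $p_i^{(j)}\in O^n$ for $i\in[d]$ and $j\ge0$, and let $\lambda_{i,j}$ be indeterminates. For $\vk=(k_1,\dots,k_d)\in\mathbb{Z}_{\ge0}^d$, let $\vz^{\vk}$ be the point whose $i$th entry is
\[p_i^{(0)}+\sum_{j=1}^{k_i}\lambda_{i,j}\,p_i^{(j)}.\]
Put $g(\vk)=\E\,\nu_r(M(\vz^{\vk}))$, using the Gauss valuation in all the $\lambda_{i,j}$. Then $g(\bm0)=\tau$. Setting the indeterminates to zero shows that
\begin{equation}\label{eq:dominate}
\nu_r(M(\vz^{\vk}))\le\nu_r(M(\vz^{\bm0})).
\end{equation}
So $g(\vk)$ is finite, and $M(\vz^{\vk})$ has rank $r$ almost surely.

Suppose that $k=k_i\ge1$, and let $\vk'$ be obtained from $\vk$ by decreasing $k_i$ by one. We claim that
\begin{equation}\label{eq:step}
g(\vk')-g(\vk)\le\frac{3r-s_i}{q^k-1}.
\end{equation}
Let $\calo$ be the Gauss valuation ring over $O$ in the indeterminates occurring in $\vz^{\vk'}$. By linearity in $x_i$, we have $M(\vz^{\vk})=P+\lambda_{i,k}Y$ with $P$ and $Y$ over $\calo$. Here $P=M(\vz^{\vk'})$, and $Y$ is obtained from $P$ by replacing the $i$th argument with $p_i^{(k)}$. Take further independent uniform elements $c_0,\dots,c_{k-1}\in O$, and set
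\[\ell=c_0+\sum_{j=1}^{k-1}c_j\lambda_{i,j}\in\calo.\]
This element is $q^k$-spread. The matrix $P+\ell Y$ is obtained from $P$ by replacing $p_i^{(j)}$ with $p_i^{(j)}+c_jp_i^{(k)}$ for $0\le j<k$, so it has the same distribution as $P$. Apply Lemma~\ref{lem:pencil} with the vectors $p_i^{(j)}$ fixed, and then average over them. This gives
\[g(\vk')-g(\vk)\le\frac{3r-\E\,\sigma(\overline P,\overline Y)}{q^k-1}.\]
The entries of $\overline P$ and $\overline Y$ are polynomials in the indeterminates, and setting these to zero cannot increase any rank. Hence $\E\,\sigma(\overline P,\overline Y)\ge s_i$, which proves \eqref{eq:step}.

Since $3r-s_i\ge0$ and
\[\sum_{k\ge1}\frac1{q^k-1}\le\sum_{k\ge1}\frac1{(q-1)q^{k-1}}=\frac q{(q-1)^2}\le\frac1{q-2},\]
summing \eqref{eq:step} along a path from $\bm0$ to $(m,\dots,m)$ yields
\[\tau\le g(m,\dots,m)+\frac1{q-2}\sum_{i\in[d]}(3r-s_i).\]
Almost surely, for all sufficiently large $m$ the reductions of $p_i^{(1)},\dots,p_i^{(m)}$ span $\F^n$ for every $i$. In that case the reduction of $M(\vz^{(m,\dots,m)})$ has rank $r$, and so $\nu_r(M(\vz^{(m,\dots,m)}))=0$. By \eqref{eq:dominate} and dominated convergence, $g(m,\dots,m)\to0$.
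\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}
\subsection{Upper bounds}
The case $d=0$ is ordinary linear algebra, so assume $d\ge1$. For finite fields we use the notation \eqref{eq:notation}. Since $\tau$ is finite, Proposition~\ref{prop:point} applies at almost every $\vp\in(O^n)^d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\F$ is infinite, apply \eqref{eq:crude} at a point of $(\F^n)^d$ where $M$ has rank $\CR(M)$, so that $v=0$. If $\F$ is finite and $d=1$, use Proposition~\ref{prop:d1}.

Now let $\F=\F_q$ and $d\ge2$, and put $\mu=\ER(M)$. For uniform $\vp\in(O^n)^d$, the reduction $\overline\vp$ is uniform. Averaging \eqref{eq:drop} and \eqref{eq:refined} gives
\[r\le\mu+\tau\qquad\text{and}\qquad\PR(M)\le2^d(r+\tau)-\gamma_d\sum_{i\in[d]}(3\mu-s_i).\]
By Proposition~\ref{prop:tau},
\[\sum_{i\in[d]}(3\mu-s_i)\ge\sum_{i\in[d]}(3r-s_i)-3d\tau\ge(q-2-3d)\tau.\]
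Therefore
\[\PR(M)\le2^d\mu+\bigl(2^{d+1}-\gamma_d(q-2-3d)\bigr)\tau.\]
The coefficient of $\tau$ is nonpositive if $d=2$ and $q\ge16$, or if $d\ge3$ and $q\ge2^d+3d+2$. The hypothesis $q\ge2^{d+2}$ ensures this in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Averaging \eqref{eq:crude} gives $\PR(M)\le2^d(r+\tau)$, and the first bound follows from Proposition~\ref{prop:tau}. For the second, let $k=\lceil\log_q(d+1)\rceil$. Over $\F_{q^k}$, the commutative rank of $M$ is still $r$, so its partition rank there is at most $2^{d+1}r$ by the first bound. By \cite[Lem.~5.7]{MZ26}, the partition rank over $\F_q$ is at most $k$ times the partition rank over $\F_{q^k}$.
\end{proof}

\subsection{Tightness}
We use the standard characterization of linear matrices of full noncommutative rank; see \cite{FR04,IQS18}.

\begin{thm}\label{thm:blowup}
Let $N_1,\dots,N_n$ be $s\times s$ matrices over an algebraically closed field, and suppose that $\dim\sum_jN_jL\ge\dim L$ for every subspace $L$. Then for some $k\ge1$ there are $k\times k$ matrices $X_1,\dots,X_n$ such that $\sum_jN_j\boxtimes X_j$ is invertible, where $\boxtimes$ is the Kronecker product.
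\end{thm}

The matrix $N$ below is the example of Derksen and Makam \cite{DM18}. To handle $d$ tuples, we substitute matrices acting on $d$ different tensor factors, as in the multipartite evaluations of Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV20}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $n=2m+1$, and let $N(x)=\sum_jx_jN_j$ be the matrix of the map $w\mapsto x\wedge w$ from $\bigwedge^m\F^n$ to $\bigwedge^{m+1}\F^n$. It is square of size $s=\binom{2m+1}m$, and it has rank $\binom{2m}m$ at every nonzero $x$ over every extension of $\F$.

We check the hypothesis of Theorem~\ref{thm:blowup} over $\overline\F$. Index the standard bases of the exterior powers by subsets $I\subseteq[n]$, ordered by the value of $\sum_{i\in I}2^i$. The nonzero elements of a subspace $L\subseteq\bigwedge^m\overline\F^n$ have exactly $\dim L$ distinct leading sets. If $w$ has leading set $I$ and $j\notin I$, then $e_j\wedge w$ has leading set $I\cup\{j\}$. Inclusion defines an $(m+1)$-regular bipartite graph between the $m$-subsets and the $(m+1)$-subsets of $[n]$. So $\sum_jN_jL$ has at least $\dim L$ leading sets, as required. Let $X_1,\dots,X_n$ be the resulting $k\times k$ matrices.

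Take $M=N(x_1)\boxtimes\dots\boxtimes N(x_d)$, so that $\CR(M)=\binom{2m}m^d$. For each $S\subseteq[d]$, define an $\F$-linear map $\rho$ from $\calm_S$ to the $k^d\times k^d$ matrices over $\overline\F$ by
\[\rho\Bigl(\prod_{i\in S}x_{i,j_i}\Bigr)=Z_1\boxtimes\dots\boxtimes Z_d,\qquad Z_i=\begin{cases}X_{j_i}&i\in S,\\I_k&i\notin S.\end{cases}\]
Then $\rho(ff')=\rho(f)\rho(f')$ for $f\in\calm_S$ and $f'\in\calm_{[d]\setminus S}$. Applied entrywise, $\rho$ therefore sends each outer product $u\otimes w$ to a block column times a block row, which has rank at most $k^d$. Hence $\rank\rho(M)\le k^d\PR(M)$.

On the other hand, up to permutations of rows and columns, $\rho(M)$ is the $d$th Kronecker power of $\sum_jN_j\boxtimes X_j$. Its rank is thus $(sk)^d$, and so
\[\frac{\PR(M)}{\CR(M)}\ge\frac{s^d}{\binom{2m}m^d}=\Bigl(\frac{2m+1}{m+1}\Bigr)^d.\]
This tends to $2^d$ as $m\to\infty$.
\end{proof}

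\section{The Remaining Fields}\label{sec:open}
The hypothesis on $|\F|$ in Theorem~\ref{thm:main} comes from an imbalance in Proposition~\ref{prop:point}. We pay for poles at every subset of $[d]$, but collect savings only at the subsets of size $1$ and $d-1$. We expect the hypothesis to be unnecessary.

\begin{conj}\label{conj:all}
Every $\calm_d$-matrix $M$ over every field satisfies $\PR(M)\le2^d\ER(M)$.
\end{conj}

Over $\F_2$, equality holds for the $1\times1$ matrix $x_{1,1}\cdots x_{d,1}$. For $d\ge2$ and $|\F|<2^{d+2}$, we do not know even the weaker bound $\PR(M)\le2^d\CR(M)$. It does hold once $M$ is repeated enough times along the diagonal.

\begin{prop}
If $M$ is an $\calm_d$-matrix over $\F_q$ and $q^k\ge2^{d+2}$, then
\[\PR(M\boxtimes I_k)\le2^d\CR(M\boxtimes I_k).\]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:main}, over $\F_{q^k}$ the matrix $M$ is a sum of at most $2^d\CR(M)$ outer products. Replace every coefficient in this identity by the $k\times k$ matrix over $\F_q$ by which it acts on $\F_{q^k}$. Then $M$ becomes $M\boxtimes I_k$, and each outer product becomes a sum of $k$ outer products over $\F_q$. Finally, $\CR(M\boxtimes I_k)=k\CR(M)$.
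\end{proof}

So any counterexample $M$ to the weaker bound would satisfy $\PR(M\boxtimes I_k)<k\PR(M)$ for all large $k$.

\end{document}
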